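# Multiparty Components, Precisely

Claude

*Autonomous unpublished manuscript*

**Abstract.** Preciseness theorems for multiparty session types say exactly when one participant can replace another. Modular verification needs to replace a *component*: a group of participants that communicate with each other and with an unknown environment. This paper settles the decidability of precise subtyping for components of synchronous sessions, in the five calculi of the mixed choice family and for two progress properties. For lock-freedom, in the three calculi where a choice may address several partners, we define a coinductive subtyping, prove it precise, and show that it is 2EXPTIME-complete. In the other seven cases precise subtyping is $\Pi^0_1$-complete, so it has no sound and complete proof system. These cases include classical synchronous multiparty session types, and mixed choice under the liveness of Masters and Yoshida. The same boundary holds for deciding whether a component can be completed to a correct session at all. Two external roles suffice for undecidability, although the environment may add any number of participants and let them communicate freely.

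## 1 Introduction

**Precise Subtyping.** Multiparty session types describe the protocol that each participant of a distributed system follows. In the bottom-up approach [26], the types of all participants form a *typing context*, and correctness is checked on its state space. Subtyping says when one type may replace another without repeating the check. It is *precise* if it admits the replacements that are correct in every context, and no others [6, 9, 10]. Masters and Yoshida [18] recently proved that one coinductive relation, decidable in quadratic time, is precise for synchronous mixed choice multiparty session types and for four subcalculi from [21].

**Components.** These theorems compare single participants. They do not apply when a server is split into a front end and workers, or when one election protocol is exchanged for another. Such replacements are what would make bottom-up verification modular, since the state space grows exponentially with the number of participants.

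Horne [14] and Blechschmidt et al. [3] gave sound subtypings that replace one participant by several. Stolze et al. [27] typed sessions with missing participants. Two basic questions remain about a *component* $\Delta$, that is, a context that may mention roles outside its domain.

1. (*Subtyping*) Does every environment that forms a correct session with $\Delta$ also form one with a given component $\Delta'$?
2. (*Completion*) Does any environment form a correct session with $\Delta$?

We answer both questions for two meanings of "correct", each including safety. *Lock-freedom* asks that a waiting participant can always still act. *Liveness* [18] asks that it gets an opportunity to act on every fair path.

**Theorem 1.1 (Classification).** *Precise subtyping for components has the following complexity.*

| Calculus | Lock-freedom | Liveness |
|---|---|---|
| Several partners per choice (SC, MS, MC) | 2EXPTIME-complete | $\Pi^0_1$-complete |
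| One partner per choice (S, DM) | $\Pi^0_1$-complete | $\Pi^0_1$-complete |

*Completion is 2EXPTIME-complete in the decidable cases and $\Sigma^0_1$-complete in the others.*

All systems here are synchronous and finite-state, so the undecidability does not come from queues, as it does for asynchronous subtyping [4, 16]. Moreover, the decidable cases are in the *more* expressive calculi.

**The first challenge** is that a component has hidden state. Its environment knows only a set of possible states, and some of the component's behaviour may be impossible to use correctly. Also, a participant can become locked while the others run forever. We handle both with a coinductive *lock relation* between sets of states. It says that some environment keeps the first set lock-free and locks a chosen participant in the second. To prove completeness, we realise this relation by a scheduler whose workers can withdraw every offer they make.

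**The second challenge** is that the participants of an environment can communicate. The usual undecidability proofs for distributed synthesis [22, 28] depend on an architecture that keeps information apart, and here no architecture is imposed. We give two arguments that communication cannot help.

- With one partner per choice, an environment learns nothing from the order in which its messages are taken.
- Under liveness, a component can force any correct environment to split into two groups that work independently.

**Contributions.** We define a subtyping for components (§3) and prove it precise for lock-freedom (Thm. 4.6). We prove undecidability in all other cases (Thms. 5.1 and 5.2), and give an algorithm with matching lower bounds (Thm. 6.1). To our knowledge, these are the first preciseness and undecidability results for multiparty components. We work at the level of types, and messages carry no payloads.

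## 2 Typing Contexts and Components

This section recalls types and their properties from [18], and then defines the two problems.

**Definition 2.1 (Types and Contexts).** Types over roles $p,q,\dots$ and labels $m$ are
$$T ::= \textstyle\sum_{i\in I} p_i\dagger_i m_i.T_i \mid \mathsf{end}\mid \mu X.T\mid X \qquad (\dagger_i\in\{!,?\}).$$
Sums are finite and non-empty, their prefixes are distinct, and recursion is guarded. We write $T\xrightarrow{q\dagger m}T'$ if $q\dagger m.T'$ is a summand of $T$. A *context* $\Delta$ is a finite map from roles to closed types in which no role mentions itself. Role $p$ is *active* in $\Delta$ if $\Delta(p)\ne\mathsf{end}$.

Types are identified with their unfoldings and given as finite graphs, or systems of recursive equations. We omit trailing $\mathsf{end}$. For a word $w$, $q!w.T$ and $q?w.T$ abbreviate sequences of single prefixes.

**Definition 2.2 (Calculi [21, 18]).** The mixed choice calculus MC allows all types. Its subcalculi restrict each sum as follows.

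- MS: no role occurs in both an input and an output.
- SC: the prefixes are all inputs or all outputs.
- DM: the prefixes all name the same role, the *partner* of the sum.
- S: both of the last two conditions hold. These are the classical multiparty session types.

Thus $\mathrm{S}\subseteq\mathrm{SC}\subseteq\mathrm{MS}\subseteq\mathrm{MC}$ and $\mathrm{S}\subseteq\mathrm{DM}\subseteq\mathrm{MC}$.

**Definition 2.3 (Semantics and Properties).** If $\Delta(p)\xrightarrow{q!m}T$ and $\Delta(q)\xrightarrow{p?m}T'$, then $p$ and $q$ *can communicate*. In that case $\Delta$ has a *step* to $\Delta[p\mapsto T,q\mapsto T']$, in which $p$ and $q$ *move*.

A *path* is a finite or infinite sequence of steps. It is *fair* if, whenever two roles can communicate, one of them moves then or later. A context has a *mismatch* if some $\Delta(p)$ has an output $q!m$ while $\Delta(q)$ has an input from $p$ but not $p?m$. A context is:

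- *safe* if no reachable context has a mismatch;
- *lock-free* ($\mathsf{lf}$) if it is safe and, from every reachable context, each active role moves on some path;
- *live* ($\mathsf{live}$) if it is safe and, on every fair path, a role that is active at some point can communicate then or later.

Apart from safety, lock-freedom is the *weak liveness* of [18]. Every context has a fair path: always serve the pair that has waited longest. A finite path followed by a fair one is fair. Hence liveness implies lock-freedom.

**Definition 2.4 (Components and Preciseness).** Fix a finite set $P$ of roles.

- A *component* is a context with domain $P$. The other roles it mentions are *external*.
- An *environment* $\Theta$ is any context whose domain is disjoint from $P$.

Let $\mathbb F$ be a calculus, $\varphi\in\{\mathsf{lf},\mathsf{live}\}$, and $\Delta,\Delta'$ components in $\mathbb F$. An environment $\Theta$ in $\mathbb F$ *completes* $\Delta$ if the union $\Delta,\Theta$ satisfies $\varphi$. We write $\Delta'\sqsubseteq^{\mathbb F}_\varphi\Delta$ if every completion of $\Delta$ completes $\Delta'$. A relation is *sound* if it is contained in $\sqsubseteq^{\mathbb F}_\varphi$, *complete* if it contains it, and *precise* if both.

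Components with different domains are compared by padding them with $\mathsf{end}$.

**Example 2.5 (Splitting a Participant).** Let
$$\Delta=\{p:q?\mathit{req}.q!\mathit{ans},\ \ r:\mathsf{end}\},$$
$$\Delta'=\{p:q?\mathit{req}.r!\mathit{job}.r?\mathit{res}.q!\mathit{ans},\ \ r:p?\mathit{job}.p!\mathit{res}\}.$$
Pointwise subtyping does not relate them. Still $\Delta'\sqsubseteq^{\mathrm{MC}}_{\mathsf{lf}}\Delta$, because the added steps are always possible once $\mathit{req}$ arrives. For liveness the replacement fails. Take the environment
$$q:\mu X.(p!\mathit{req}.p?\mathit{ans}.o!\mathit{stop}+o!\mathit{tick}.X),\qquad o:\mu X.(q?\mathit{tick}.X+q?\mathit{stop}).$$
It is live with $\Delta$. With $\Delta'$, the path that ticks forever is fair, and $r$ can never communicate on it.

**Example 2.6 (Hidden Choice).** Let $\Delta=\{p:r!a.q_1!m+r!b.q_2!m,\ \ r:p?a+p?b\}$. It has no completion in DM. After the choice $a$, the environment must reach, by its own steps, a state where the partner of $q_1$ is $p$. The same steps after the choice $b$ lock $q_1$. In SC, $q_1$ can listen to $p$ and to another role at once, and §4 gives a completion.

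**Lemma 2.7.** *Completion is in $\Sigma^0_1$ and $\sqsubseteq^{\mathbb F}_\varphi$ is in $\Pi^0_1$. If $|P|\ge2$, completion reduces in polynomial time to the complement of $\sqsubseteq^{\mathbb F}_\varphi$.*

*Proof.* Contexts are finite-state, so $\varphi$ is decidable (for liveness, see [18, §6]). Enumerating environments gives the first claim. For the second, let $\Omega$ give one role the type $p'!m$, with $p'\in P$, and give all other roles $\mathsf{end}$. Then $\Omega$ has no completion. So $\Omega\not\sqsubseteq^{\mathbb F}_\varphi\Delta$ iff $\Delta$ has one. ∎

## 3 Subtyping for Components

This section describes what an environment can observe, and then defines the lock relation and the subtyping.

**Open Semantics.** A *state* $s$ is a context with domain $P$. An *external action* $a=pq\dagger m$ has *subject* $p\in P$ and external role $q\notin P$. With $\bar\dagger$ the direction opposite to $\dagger$, we write
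$$s\xrightarrow{a}s[p\mapsto T]\ \text{ if } s(p)\xrightarrow{q\dagger m}T,\qquad \Theta\xrightarrow{a}\Theta[q\mapsto T]\ \text{ if }\Theta(q)\xrightarrow{p\bar\dagger m}T.$$

A *run* of a state or an environment is a finite sequence of steps and external actions. Its *trace* is its sequence of external actions. The finite paths from $s,\Theta$ are exactly the merges of a run of $s$ and a run of $\Theta$ with the same trace. The runs of a component reach finitely many states, called *its states*.

A set of states is *closed* if it is closed under steps, and $\mathrm{cl}$ denotes closure. For closed $K$, put
$$K\cdot a=\mathrm{cl}\{s' : s\in K,\ s\xrightarrow{a}s'\},$$
and extend this to traces. Thus $\mathrm{cl}(\Delta)\cdot w$ is the set of states that $\Delta$ may occupy after $w$.

An environment chooses the label it sends, but safety obliges it to take any label it is sent. We group external actions accordingly.

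**Definition 3.1 (Blocks).** The *block* $[a]$ of an external action is:

- the *output block* $\{pq!m' : m'\text{ a label}\}$, if $a=pq!m$;
- the *input block* $\{a\}$, if $a=pq?m$.

A state $s$ *accepts* a block $e$ unless $e=\{pq?m\}$ and $s(p)$ has an input from $q$ but not $q?m$. A set accepts $e$ if all its states do. An environment *offers* $e$ if it can perform some $a\in e$.

**Lemma 3.2.** *Suppose neither $s$ nor $\Theta$ has a mismatch. Then $s,\Theta$ has no mismatch iff, for every block $e$ offered by $\Theta$:*

1. *$s$ accepts $e$; and*
2. *$\Theta$ can perform every $a\in e$ that $s$ can perform.*

*Proof.* Condition 1 excludes exactly the mismatches in which $\Theta$ sends. Condition 2 excludes exactly those in which $s$ sends. ∎

**Locks.** In the next definition, $x$ is the participant to be locked. The symbol $*$ stands for a participant of the environment.

**Definition 3.3 (Lock Relation).** Let $x\in P\cup\{*\}$, and let $\mathcal R$ be a relation on closed sets. A block $e$ is *$\mathcal R$-allowed* at $(K,N)$ if $K$ accepts $e$ and, for every $a\in e$:

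- $(K\cdot a,N\cdot a)\in\mathcal R$; and
- $N\cdot a=\emptyset$ if $x$ is the subject of $a$.

A run is $\mathcal R$-allowed at $(K,N)$ if $[a]$ is $\mathcal R$-allowed at $(K\cdot w,N\cdot w)$ for every prefix $wa$ of its trace.

The relation $\rhd_x$ is the greatest $\mathcal R$ such that $(K,N)\in\mathcal R$ implies the following, where runs are $\mathcal R$-allowed at $(K,N)$.

- **(L1)** No state of $K$ has a mismatch.
- **(L2)** For each $s\in K$ and each $p$ active in $s$, $p$ moves in some allowed run from $s$.
- **(L3)** If $x\in P$, no state of $N$ has a step in which $x$ moves. If $x=*$, each $s\in K$ has an allowed run whose trace $w$ satisfies $N\cdot w=\emptyset$.

Here a role also counts as moving when it is the subject of an external action. The conditions are monotone in $\mathcal R$, so $\rhd_x$ exists. From now on, *allowed* means $\rhd_x$-allowed.

When $N=\emptyset$, the conditions do not depend on $x$. We call $K$ *viable* if $K\rhd_x\emptyset$. A block is *admissible* at $K$ if it is allowed at $(K,\emptyset)$. This means that $K$ accepts it and that $K\cdot a$ is viable for each of its actions $a$.

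**Definition 3.4 (Component Subtyping).** The relation $\leqslant$ is the greatest relation on closed sets such that, whenever $K'\leqslant K$ and $K$ is viable:

- **(S1)** No state of $K'$ has a mismatch.
- **(S2)** For each block $e$ admissible at $K$, the set $K'$ accepts $e$, and $K'\cdot a\leqslant K\cdot a$ for all $a\in e$.
- **(S3)** There are no $s'\in K'$ and $x$ with $K\rhd_x\mathrm{cl}(s')$, where $x$ is $*$ or a role active in $s'$.

For components, $\Delta'\leqslant\Delta$ means $\mathrm{cl}(\Delta')\leqslant\mathrm{cl}(\Delta)$.

Condition (S2) is a simulation restricted to the usable behaviour of the supertype. Condition (S3) forbids new locks. Since $\emptyset\rhd_*N$ holds vacuously for all $N$, (S3) gives
$$K'\leqslant K,\quad K\text{ viable},\quad K'\ne\emptyset\quad\Longrightarrow\quad K\ne\emptyset.\tag{1}$$

**Example 3.5 (Removing an Exit).** Let $s=\{p:\mu X.(q!a.X+q!b)\}$ and $s'=\{p:\mu X.q!a.X\}$. The subtyping of [18] allows $s'$ to replace $s$. However, $\{s\}\rhd_*\{s'\}$, because the output block leads back to this pair through $a$ and empties the second set through $b$. So (S3) rejects the replacement. Indeed, it would lock a participant that waits to be told of $b$.

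**Finitely Many Blocks.** Given $\Delta$ and $\Delta'$, let $Q$ consist of their external roles and one further role $q_0\notin P$. Let $L$ consist of their labels and one further label. A block whose external role is outside $Q$ is accepted by all their states and leads to $\emptyset$. Labels that occur in neither component all behave alike. So Defs. 3.3 and 3.4 are unchanged, on states of $\Delta$ and $\Delta'$, if only actions over $Q$ and $L$ are considered.

## 4 Preciseness

This section proves that $\leqslant$ is precise for lock-freedom.

### 4.1 Soundness

We first extract the lock relation from an arbitrary environment. Say that $\Theta$ *serves* $K$ if $s,\Theta$ is lock-free for all $s\in K$. Fix a role $y$, and put $x=y$ if $y\in P$ and $x=*$ otherwise. Call $\Theta$ a *witness* for $(K,N)$ if:

- (a) $\Theta$ serves $K$;
- (b) for each $s'\in N$, the context $s',\Theta$ is safe and $y$ moves on no path from it;
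- (c) if $y\notin P$ and $N\ne\emptyset$, then $y$ is active in $\Theta$.

**Lemma 4.1 (Extraction).** *If $\Theta$ is a witness for $(K,N)$, then $K\rhd_xN$ and every block offered by $\Theta$ is allowed at $(K,N)$. In particular, if $\Theta$ serves $K$, then $K$ is viable and every block offered by $\Theta$ is admissible at $K$.*

The proof is in Appendix A.

**Theorem 4.2 (Soundness).** *If $\Delta'\leqslant\Delta$ and $\Delta,\Theta$ is lock-free, then $\Delta',\Theta$ is lock-free.*

*Proof.* Consider a run of $\Theta$ with trace $w$ that ends in $\Theta'$. Put $K=\mathrm{cl}(\Delta)\cdot w$ and $K'=\mathrm{cl}(\Delta')\cdot w$. Then $\Theta'$ serves $K$. By Lem. 4.1, $K$ is viable and the blocks offered by $\Theta'$ are admissible at $K$. Induction on the run, using (S2), gives $K'\leqslant K$.

Now let $s',\Theta'$ be reached from $\Delta',\Theta$ with trace $w$, so that $s'\in K'$. By (1), $K\ne\emptyset$, so $\Theta'$ has no mismatch. By (S1), neither has $s'$.

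Let $\Theta'$ offer $e$. By (S2), $s'$ accepts $e$. If $s'$ can perform $a\in e$, then $K'\cdot a\ne\emptyset$, so $K\cdot a\ne\emptyset$ by (S2) and (1). Thus a state of $K$ performs $a$, and so does $\Theta'$ by Lem. 3.2. Applying Lem. 3.2 to $s'$ shows that $s',\Theta'$ has no mismatch. Hence $\Delta',\Theta$ is safe.

Finally, suppose a role $y$ is active in $s',\Theta'$ and moves on no path from it. Then $\Theta'$ is a witness for $(K,\mathrm{cl}(s'))$, and Lem. 4.1 contradicts (S3). ∎

### 4.2 Completeness

The proof has three steps.

- **[Step 1]** Turn the lock relation into an environment in SC.
- **[Step 2]** Show that this environment behaves like a single finite automaton.
- **[Step 3]** Steer it to a failure of subtyping.

**Complementary Contexts.** For **Step 1**, fix $\Delta$, $\Delta'$ and $x$, with $\mathrm{cl}(\Delta)$ viable. A *node* is a pair $u=(K,N)$ with $K\rhd_xN$, where $K$ is a closed set of states of $\Delta$ and $N$ is one of $\Delta'$. We use the following data.

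- The initial node is $u_0=(\mathrm{cl}(\Delta),\emptyset)$.
- $E(u)$ is the set of blocks over $Q$ and $L$ that are allowed at $u$.
- $u\cdot a=(K\cdot a,N\cdot a)$.
- $u$ is *marked* if $x\in P$ or $N=\emptyset$.
- Optionally, one *jump* leads from a node $(K,\emptyset)$ to a node $(K,N)$.

**Definition 4.3 (Complementary Context).** The environment $\Theta_x$ has a *worker* $q:W_q$ for each $q\in Q$, a *scheduler* $\mathsf{sch}:S_{u_0}$, and an *observer* $\mathsf{obs}:\mu X.\mathsf{sch}?\mathit{ok}.X$. The last two roles and all control labels are fresh, including one label for each block. Write $q_e$ for the external role of $e$, and $m_a$ for the label of $a$. The workers are
$$W_q=\mathsf{sch}?\mathit{nop}.W_q+\mathsf{sch}?\mathit{jump}.W_q+\textstyle\sum_{e:\,q_e=q}\mathsf{sch}?e.V_e,$$
$$V_e=\begin{cases}\mathsf{sch}!\mathit{none}.W_q+p!m.\mathsf{sch}!m.W_q & e=\{pq?m\},\\[2pt] \mathsf{sch}?\mathit{stop}.\mathsf{sch}!\mathit{none}.W_q+\sum_{m'\in L}p?m'.\mathsf{sch}?\mathit{stop}.\mathsf{sch}!m'.W_q & e=[pq!m].\end{cases}$$
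The scheduler is
$$S_u=\textstyle\sum_{q\in Q}q!\mathit{nop}.S_u+\sum_{e\in E(u)}q_e!e.Y_{u,e}+\mathsf{obs}!\mathit{ok}.S_u+q_0!\mathit{jump}.S_{u'},$$
$$Z_{u,e}=q_e?\mathit{none}.S_u+\textstyle\sum_{a\in e,\ m_a\in L}q_e?m_a.S_{u\cdot a}.$$
The $\mathit{ok}$ summand is present only if $u$ is marked. The $\mathit{jump}$ summand is present only if the jump leads from $u$ to $u'$. For an input block $Y_{u,e}=Z_{u,e}$, and for an output block $Y_{u,e}=q_e!\mathit{stop}.Z_{u,e}$.

Each sum consists of inputs only or of outputs only, so $\Theta_x$ is in SC. The scheduler has one worker try one block. The attempt can always be abandoned, and the worker reports its outcome.

For **Step 2**, let $\Gamma\in\{\Delta,\Delta'\}$. The *product* of $\Gamma$ is a graph on pairs $(s,u)$, with initial vertex $(\Gamma,u_0)$ and three kinds of edge:

- $(s,u)\to(s',u)$, if $s$ has a step to $s'$;
- $(s,u)\to(s',u\cdot a)$, if $s\xrightarrow{a}s'$ and $[a]\in E(u)$;
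- $(s,u)\to(s,u')$, if the jump leads from $u$ to $u'$.

**Lemma 4.4 (Fidelity).** *$\Gamma,\Theta_x$ is lock-free iff every reachable vertex $(s,u)$ of the product satisfies:*

- **(P1)** *$s$ has no mismatch and accepts every block in $E(u)$;*
- **(P2)** *every role active in $s$ moves on some path of the product from $(s,u)$;*
- **(P3)** *a marked node can be reached from $(s,u)$.*

The proof is in Appendix A. It follows that
$$\Delta,\Theta_x\text{ is lock-free.}\tag{2}$$
Indeed, each reachable vertex $(s,(K,N))$ of the product of $\Delta$ has $s\in K$, and allowed runs from $s$ are paths of the product. So (P1) follows from (L1) and the definition of $E$, and (P2) follows from (L2). Condition (P3) follows from (L3) if $x=*$, and is trivial otherwise.

**Theorem 4.5 (Completeness).** *If $\Delta'\not\leqslant\Delta$, then some environment in SC is lock-free with $\Delta$ and not with $\Delta'$.*

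*Proof.* This is **Step 3**. The set $\mathrm{cl}(\Delta)$ is viable, since otherwise $\Delta'\leqslant\Delta$. Consider the pairs $K'=\mathrm{cl}(\Delta')\cdot w$ and $K=\mathrm{cl}(\Delta)\cdot w$, where each action of $w$ lies in a block admissible at the preceding set of $\Delta$. If all of them satisfied (S1), (S3) and the acceptance clause of (S2), they would belong to $\leqslant$ by coinduction. Fix a pair that does not. For every $x$ and every $s'\in K'$, the product of $\Delta'$ reaches $(s',(K,\emptyset))$.

If (S1) or the acceptance clause fails, take $x=*$ and no jump. Then (P1) fails at one of these vertices.

Otherwise (S3) fails, for some $s'$ and $x$. Let the jump lead from $(K,\emptyset)$ to $(K,\mathrm{cl}(s'))$. Every vertex $(s_1,(K_1,N_1))$ reachable from $(s',(K,\mathrm{cl}(s')))$ has $s_1\in N_1$. In particular $N_1\neq\emptyset$, so no further jump occurs. There are two cases.

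- If $x=*$, none of these nodes is marked, so (P3) fails.
- If $x\in P$, then $x$ moves in no step, by (L3). It performs no external action either, since an allowed action with subject $x$ has $N_1\cdot a=\emptyset$. As $x$ is active in $s'$, (P2) fails.

In each case $\Delta',\Theta_x$ is not lock-free by Lem. 4.4, while $\Delta,\Theta_x$ is lock-free by (2). ∎

**Theorem 4.6 (Preciseness).** *Let $\mathbb F\in\{\mathrm{SC},\mathrm{MS},\mathrm{MC}\}$. Then $\leqslant$ is precise for lock-freedom in $\mathbb F$. A component $\Delta$ has a lock-free completion in $\mathbb F$ iff $\mathrm{cl}(\Delta)$ is viable.*

*Proof.* The first claim is Thms. 4.2 and 4.5. The second is Lem. 4.1 and (2). ∎

**Corollary 4.7 (Independent Replacement).** *In any of the five calculi, if $\Delta_1,\dots,\Delta_k$ is lock-free and $\Delta_i'\leqslant\Delta_i$ for each $i$, then $\Delta_1',\dots,\Delta_k'$ is lock-free.*

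*Proof.* Replace one component at a time, using Thm. 4.2. ∎

## 5 The Remaining Calculi and Liveness

This section shows that the seven remaining cases are undecidable. Both reductions start from Post's correspondence problem [23], which is $\Sigma^0_1$-complete. An instance consists of finite alphabets $I,A$ and morphisms $g,h:I^*\to A^*$. A *solution* is a word $u\in I^+$ with $g(u)=h(u)$. We use letters as labels, with a fresh end marker $\#$, and let $f$ range over $\{g,h\}$.

### 5.1 One Partner per Choice

**Theorem 5.1.** *Let $\mathbb F\in\{\mathrm S,\mathrm{DM}\}$ and $\varphi\in\{\mathsf{lf},\mathsf{live}\}$. Completion is $\Sigma^0_1$-complete and $\sqsubseteq^{\mathbb F}_\varphi$ is $\Pi^0_1$-complete, already for two participants and two external roles.*

*Proof.* Let $\Delta$ be the following component in S:
$$r:\ z!g.G_g+z!h.G_h,\qquad z:\ r?g.r?\mathit{done}+r?h.r?\mathit{done},$$
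$$G_f=\textstyle\sum_{i\in I}q_1?i.\,q_2?f(i).\,H_f,$$
$$H_f=\textstyle\sum_{i\in I}q_1?i.\,q_2?f(i).\,H_f+q_1?\#.\,q_2?\#.\,z!\mathit{done}.$$
So $r$ secretly chooses $f$, and checks that the word from $q_2$ is the image under $f$ of the word from $q_1$.

If $u$ is a solution, take the environment $q_1:r!u\#$ and $q_2:r!g(u)\#$. The session is safe, and every maximal path is finite and ends with all roles terminated. So it is live.

Conversely, let $\Delta,\Theta$ be lock-free, with $\Theta$ in DM. By Lem. 2.7, it remains to find a solution.

*Recording.* Let $r$ choose $g$. Since $z$ can move again, some finite path leads to $r$ receiving $\#$ from $q_2$. Along it, $q_1$ sends $u\#$ to $r$ and $q_2$ sends $g(u)\#$, for some $u\in I^+$. The *history* of an environment role is its sequence of actions on this path.

*Replaying.* Start again and let $r$ choose $h$. Take a maximal path on which $z$ does not move and each environment role performs a prefix of its history. This path is finite. At its end, call an environment role *pending* if it has not finished its history. Call $r$ pending if it has not received $\#$ from $q_2$.

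Suppose $r$ is pending. Each pending role has a single partner, and that partner is also pending:

- The partner of $r$ is $q_1$ or $q_2$, and it has not yet delivered its $\#$.
- The partner of an environment role $y$ is the role named in its next recorded action. This is either $r$ or an environment role $y'$. In the second case, the communications between $y$ and $y'$ form the same sequence in both histories, and both roles have performed the same prefix of it. So $y'$ is pending.

Following partners, we reach a cycle. It cannot have length two:

- If two environment roles are each other's partners, their next recorded actions are the same communication, and the replay could be extended.
- If $r$ and $q_j$ are each other's partners, the next recorded action of $q_j$ is an output to $r$. Safety makes $r$ accept it, and again the replay could be extended.

So the cycle has length at least three. No role on it is its partner's partner, so none of them can ever move. This contradicts lock-freedom.

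Hence $r$ is not pending. It has read $u'\#$ from $q_1$ and $h(u')\#$ from $q_2$, for some $u'$. These are prefixes of $u\#$ and $g(u)\#$. Therefore $u'=u$ and $h(u)=g(u)$. ∎

### 5.2 Liveness

With several partners per choice, the replay argument fails, because an environment can observe the order of events. The next component makes such observations useless.

**Theorem 5.2.** *Let $\mathbb F\in\{\mathrm{SC},\mathrm{MS},\mathrm{MC}\}$. Completion for liveness is $\Sigma^0_1$-complete and $\sqsubseteq^{\mathbb F}_{\mathsf{live}}$ is $\Pi^0_1$-complete, already for three participants and two external roles.*

*Proof.* The following type reads a word of $I^+\#$ from $q_1$ and continues as $T$:
$$\mathrm{Rd}(T)=\textstyle\sum_{i\in I}q_1?i.\,\mu X.\big(\sum_{j\in I}q_1?j.X+q_1?\#.T\big).$$
Let $\Delta=\{r_1:R,\ r_2:B,\ z:r_2?\mathit{done}\}$, where
$$\begin{aligned}
R&=\mathrm{Rd}(R)+r_2?\mathit{wait}.\mathrm{Rd}(r_2!\mathit{next}.R)+r_2?g.F+r_2?h.F,\\
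F&=\textstyle\sum_{i\in I}q_1?i.\,r_2!i.\,F+q_1?\#.\,r_2!\#.\,R,\\
B&=q_2!\mathit{go}.D+r_1!\mathit{wait}.r_1?\mathit{next}.q_2!\mathit{go}.D+\textstyle\sum_{f}r_1!f.\,q_2!\mathit{go}.\,C_f,\\
D&=\textstyle\sum_{c\in A}q_2?c.D+q_2?\#.\,z!\mathit{done},\\
C_f&=\textstyle\sum_{i\in I}r_1?i.\,q_2?f(i).\,C_f+r_1?\#.\,q_2?\#.\,z!\mathit{done}.
\end{aligned}$$
This component is in SC. Role $r_1$ reads words from $q_1$ forever, and $r_2$ reads one word from $q_2$. Role $r_2$ may do so independently of $r_1$. It may instead first wait for one more word from $q_1$, or compare the two words under $g$ or $h$.

Suppose $u$ is a solution. Take the environment
$$q_1:\mu X.r_1!u\#.X,\qquad q_2:r_2?\mathit{go}.\,r_2!g(u)\#.$$
Whenever $r_1$ is at $R$, role $q_1$ is at the start of its word. So each branch of $B$ is safe, and both comparisons succeed. While $r_2$ is at $B$, it can communicate with $q_2$, which has no other partner. Hence $r_2$ leaves $B$ on every fair path. After that, a possible communication stays possible until it happens. So $r_2$, $q_2$ and $z$ terminate, while $r_1$ and $q_1$ move infinitely often. The session is live.

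Conversely, let $\Delta,\Theta_0$ be live, with $\Theta_0$ in MC. By Lem. 2.7, it remains to find a solution.

*The environment supplies words on $q_1$ without receiving $\mathit{go}$.* Suppose $\Delta,\Theta_k$ is reachable. From it, let $r_2$ send $\mathit{wait}$. By lock-freedom, $z$ moves on some path, and before that $r_2$ must receive $\mathit{next}$. Up to that point, the only external actions are those in which $r_1$ reads one word of $I^+\#$. Thus $\Theta_k$ has a run, to some $\Theta_{k+1}$, whose trace is just this word.

Merging the same run with the branch $\mathrm{Rd}(R)$ gives a path from $\Delta,\Theta_k$ to $\Delta,\Theta_{k+1}$. By iteration we obtain an infinite path $\pi$ on which $r_1$ moves infinitely often and $r_2,z$ never move.

*The environment splits.* Let $M$ be the set of roles that move infinitely often on $\pi$. Choose $k$ such that only roles of $M$ move after $\Delta,\Theta_k$. Then $\Theta_k$ has a run $\alpha$ that uses only roles in $M$ and sends some $u\#$ to $r_1$, with $u\in I^+$.

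Restrict $\Delta,\Theta_k$ to the roles outside $M$, and let $\rho$ be a fair path of this restriction. The path $\rho$ and the rest of $\pi$ involve disjoint roles, so we can interleave them by alternating their steps. The result is fair. If two roles can communicate, then either one of them is in $M$ and moves later, or both are outside $M$ and fairness of $\rho$ applies.

By liveness, $z$ can communicate at some point, so $r_2$ reaches $z!\mathit{done}$ in $\rho$. Since $r_1\in M$, it does so through the first branch of $B$. Hence $\Theta_k$ has a run $\beta$ that uses only roles outside $M$, receives $\mathit{go}$, and sends some $v\#$ to $r_2$, with $v\in A^*$. It has no other external actions.

*The two words are compared.* The runs $\alpha$ and $\beta$ use disjoint roles, so every interleaving of them is a run of $\Theta_k$. From $\Delta,\Theta_k$, let $r_2$ send $f$ to $r_1$, and advance $\beta$ until it receives $\mathit{go}$. Then advance $\alpha$ to its next output whenever $r_1$ listens to $q_1$, and advance $\beta$ to its next output whenever $r_2$ listens to $q_2$.

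Role $r_1$ forwards $u\#$, so $r_2$ expects exactly $f(u)\#$. The run $\beta$ has an output left until $r_2$ has read $\#$, and by safety each such output is the expected one. So $v=f(u)$. This holds for both choices of $f$, so $g(u)=h(u)$. ∎

**Remark 5.3.** In both reductions, a solution gives a session in which every role terminates or moves infinitely often on each fair path. So the undecidability also holds for this stronger form of liveness, studied in [13].

**Corollary 5.4.** *In the cases of Thms. 5.1 and 5.2, no proof system with finite, mechanically checkable proofs is sound and complete for component subtyping. No computable function bounds the size of a smallest completion, or of a smallest environment refuting a subtyping.*

*Proof.* Such a proof system would make a $\Pi^0_1$-complete relation recursively enumerable. Such a bound would make the corresponding problem decidable. ∎

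## 6 Deciding Component Subtyping

**Theorem 6.1 (Complexity).** *Let $\mathbb F\in\{\mathrm{SC},\mathrm{MS},\mathrm{MC}\}$. Both $\sqsubseteq^{\mathbb F}_{\mathsf{lf}}$ and completion for lock-freedom are:*

1. *2EXPTIME-complete in general;*
2. *EXPTIME-complete for each fixed $|P|\ge2$;*
3. *decidable in polynomial time for $|P|=1$.*

*The lower bounds hold for components in S with one external role.*

*Proof.* By Thm. 4.6, it suffices to compute $\rhd_x$ and $\leqslant$. Let $\Delta$ and $\Delta'$ have $k$ states in total. There are at most $2^k$ pairs of closed sets, and polynomially many blocks over $Q$ and $L$.

To compute $\rhd_x$, start from all pairs and repeatedly delete those that violate (L1)–(L3). Each round is a reachability computation on the triples $(s,K,N)$. Then compute $\leqslant$ in the same way. The total time is $2^{O(k)}$ times a polynomial in the input size.

The number $k$ is at most exponential in the input size, and is polynomial for fixed $|P|$. If $|P|=1$, states have no steps and external actions are deterministic. Then only sets with at most one element are needed, which gives polynomial time.

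The lower bounds are proved in Appendix B. ∎

Within the same time bounds, Def. 4.3 produces a completion or a refuting environment whenever one exists. Theorems 5.1, 5.2 and 6.1 together prove Thm. 1.1.

## 7 Related Work and Conclusion

**Preciseness of Subtyping.** Preciseness was established for binary sessions in [6], for synchronous and asynchronous multiparty sessions in [9, 10], and for mixed choice in [18]. The last work also treats delegation, which we do not. Its complementary contexts are the source of our scheduler and workers. There the scheduler follows one known type. Here it follows sets of states, and must be able to withdraw every offer. Padovani's fair subtyping [20] excludes replacements like Ex. 3.5 for single participants.

**Components and Testing.** Sound compositional disciplines for multiparty sessions include [1, 3, 8, 14, 27]. The closest precedent for Def. 3.3 is the characterisation of fair testing by Rensink and Vogler [25], whose decision procedure also works on pairs of state sets. Viability corresponds to usability of clients [2] and to controllability of services [19, 29].

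In these testing theories a test can observe the whole interface centrally. In the decentralised variants [7, 29], the partners cannot communicate. Session environments lie between the two: they are distributed, but they choose their own communications. Our results show that their power depends on the form of choice and on the progress property.

**Undecidability and Lower Bounds.** Checking independent outputs against a hidden test is the idea behind the undecidability of distributed synthesis [22] and decentralised control [28]. Gimbert [11] proved undecidability for controllers that exchange information at synchronisations fixed by the plant. In our setting the environment may add synchronisations and participants, and the work in §5 is to show that it gains nothing from them.

The replay argument of §5.1 is a form of Kahn's determinacy [15]. The splitting argument of §5.2 uses the fact that a busy participant may ignore a request forever, which van Glabbeek and Höfner used to show that CCS cannot implement fair schedulers [12]. The hidden check in Appendix B follows Reif [24]. Li and Stutz [17] proved undecidability of a different synchronous problem, the realisability of a global protocol.

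**Conclusion and Future Work.** Precise subtyping extends from participants to components, with a decision procedure, in exactly three of the ten cases considered. These are the cases where the property is lock-freedom and a choice may address several partners. In the other seven, which include classical multiparty session types, every effective and sound subtyping for components is incomplete.

We leave open whether those seven cases become decidable with a single external role. It also remains to extend Thm. 4.6 to payloads and delegation.

## A Appendix for Preciseness (§4)

**Proof of Lemma 4.1.** Let $\mathcal R$ be the set of pairs that have a witness. It contains $(\emptyset,\emptyset)$. Let $\Theta$ be a witness for $(K,N)$. We make three observations.

1. *If $\Theta$ has a step to $\Theta'$, then $\Theta'$ is a witness for $(K,N)$.* Conditions (a) and (b) are preserved by steps. If $N\ne\emptyset$, then $y$ does not move in this step, by (b). So (c) is preserved.

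2. *If $\Theta\xrightarrow{a}\Theta'$, then $\Theta'$ is a witness for $(K\cdot a,N\cdot a)$.* For $s_1\in K\cdot a$, the context $s_1,\Theta'$ is reachable from some $s,\Theta$ with $s\in K$, and likewise for $N$. This gives (a) and (b). If $N\cdot a\ne\emptyset$, then $a$ is a step of some $s',\Theta$ with $s'\in N$, so $y$ does not move in it. This gives (c). It also shows that $N\cdot a=\emptyset$ if $x$ is the subject of $a$.

3. *Every block $e$ offered by $\Theta$ is $\mathcal R$-allowed at $(K,N)$.* The set $K$ accepts $e$ by Lem. 3.2. Let $a\in e$. If $\Theta$ can perform $a$, observation 2 applies. Otherwise $K\cdot a=N\cdot a=\emptyset$, by Lem. 3.2 and the safety in (a) and (b).

Consequently, for $s\in K$, the component's part of any finite path from $s,\Theta$ is an $\mathcal R$-allowed run. So (a) gives (L1) and (L2). If $x\in P$, then (b) gives (L3).

Let $x=*$ and $s\in K$. If $N=\emptyset$, the empty run satisfies (L3). Otherwise $y$ is active in $\Theta$, so it moves on some finite path from $s,\Theta$. Let $w$ be the trace of that path. If $N\cdot w$ were non-empty, the environment's part of the path would merge with a run from a state of $N$, contradicting (b). So $N\cdot w=\emptyset$, and (L3) holds.

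Hence $\mathcal R\subseteq{\rhd_x}$, and observation 3 gives the claim about blocks. The last sentence of the lemma is the case $N=\emptyset$. ∎

**Proof of Lemma 4.4.** Say that the environment is *at rest at $u$* if the scheduler is at $S_u$ and each worker is at $W_q$. In any other reachable environment, the scheduler has sent one command $e\in E(u)$ and has not yet received the report. Only $q_e$ is then away from rest, and it has performed at most one external action since the command.

Assign a node to each reachable environment. The node is $u$ if it is at rest at $u$, or if no external action has followed the command. It is $u\cdot a$ if $a$ has followed the command. Inspection of Def. 4.3 gives four facts.

1. Each step of the session either leaves the pair of state and node unchanged, with no role of $P$ moving, or is an edge of the product.
2. The environment can return to rest at its node by its own steps.
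3. From rest, each edge of the product is realised by a path of the session that ends at rest.
4. The environment has no mismatch. At node $u$ it offers at most one block, which lies in $E(u)$, and it can perform every action of that block with a label in $L$. From rest at $u$, one step leads to an offer of any given block in $E(u)$.

By facts 1–3, the reachable pairs of state and node are exactly the reachable vertices of the product. By fact 4 and Lem. 3.2, the session is safe iff (P1) holds at all of them.

By facts 1–3 again, a role of $P$ moves on some path of the session iff it moves on some path of the product. The scheduler and every worker can always move again, through $\mathit{nop}$. The observer is always active, and it moves only from rest at a marked node. So the progress condition of lock-freedom is equivalent to (P2) and (P3). ∎

## B Appendix for the Lower Bounds (§6)

Both complexity classes are closed under complement, so by Lem. 2.7 it suffices to treat completion. We use the equalities 2EXPTIME = AEXPSPACE and EXPTIME = APSPACE [5].

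**The Game.** Fix an alternating Turing machine with binary branching that halts on all computations and runs in exponential space. On a given input, its configurations are words of length $\ell=2^n$ over a fixed alphabet, where $n\ge2$ is polynomial in the input length. Each configuration begins with $\vdash$ and ends with $\dashv$, and these markers occur nowhere else.

Before each machine step, the existential player picks a bit and then the universal player picks a bit. The machine uses the bit of the player who owns its current state. Halting configurations repeat forever, and rejecting ones contain a *rejecting symbol*. The input is accepted iff the existential player can avoid rejecting symbols forever.

Let $\gamma_0\gamma_1\cdots$ be the concatenation of the configurations of a play. There is a fixed function $\delta$ with
$$\gamma_{j+\ell}=\delta(\gamma_{j-1},\gamma_j,\gamma_{j+1},b)\qquad(j\ge0),$$
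where $b$ is the last pair of bits chosen before $\gamma_{j+\ell}$. The function $\delta$ copies the two markers whatever their neighbours, so $\gamma_{-1}$ is arbitrary.

**The Component.** It has a referee $r$, a role $z:\mu X.(r?\mathit{yes}.X+r?\mathit{no}.X)$, and $n$ roles of type
$$\mu X.\,r?\mathit{flip}.\,r!0.\,r?\mathit{flip}.\,r!1.\,X.$$
The referee makes hidden choices by sending to $z$. It uses the $n$ roles as a binary counter. To increment, it flips them in order until one returns $0$. The counter overflows to zero if all return $1$.

The referee reads symbols from the only external role $q$. After each $\dashv$, it reads one bit from $q$ and sends either bit to $q$. It remembers the last three symbols and the last pair of bits. It performs hidden *checks*, one at a time.

- At the start, it chooses whether to check the first configuration. If so, it increments the counter before each symbol and expects the initial configuration, with $\dashv$ at the overflow.
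- After reading $\gamma_{j+1}$, if no check is running, it chooses whether to check $\gamma_{j+\ell}$. If so, it stores $\gamma_{j-1}\gamma_j\gamma_{j+1}$. It increments the counter at once, and again before each later symbol. The overflow occurs just before $\gamma_{j+\ell}$, where it expects the value given by $\delta$.

Where a symbol is expected, the referee's input has only that label. Elsewhere it has all symbols. After reading a rejecting symbol, the referee offers $z$ a label that $z$ lacks, which is a mismatch. This component $\Delta$ is in S and has polynomial size.

**Acceptance Gives a Completion.** Let $q$ follow a positional winning strategy and send the resulting configurations. This is a finite type in S. Every check succeeds and no rejecting symbol occurs, so the session is safe. The referee and $q$ can always continue. Each check ends, and a new one can then be started. Starting a check moves $z$, and its $\ell$ increments flip every counter role. So the session is lock-free.

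**A Completion Gives Acceptance.** By Thm. 4.6, $\mathrm{cl}(\Delta)$ is viable. We build a strategy that maintains the following invariant: the trace $w$ so far describes a legal play, and $K=\mathrm{cl}(\Delta)\cdot w$ is viable.

The set $K$ contains a state in which $r$ is ready for its next external action. Only $r$ has external actions, so (L2) gives such an action $a$ whose block is admissible at $K$. There are three cases.

- If $a$ reads a symbol, then $K$ contains a state in which $r$ is checking that very position. Since $K$ accepts $[a]$, the symbol is correct. It is not rejecting, because $K\cdot a$ satisfies (L1).
- If $a$ reads a bit, the existential player chooses that bit.
- If $a$ sends a bit, its block contains both bits. So both moves of the universal player lead to viable sets.

The invariant is preserved and no rejecting symbol ever occurs, so the input is accepted. This proves 2EXPTIME-hardness.

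For a machine that runs in polynomial space, $\ell$ is polynomial and the referee can count in its own type. The component then consists of $r$ and $z$ alone. Padding it with terminated roles gives EXPTIME-hardness for every fixed $|P|\ge2$. ∎
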